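# Exact adaptive calibration and ordered critical values for likelihood ratio inference on a monotonic treatment effect curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doss (2025) showed that a doubly robust likelihood ratio statistic for the value of a monotonic dose-response curve converges to $\kappa\mathbb D_\beta$, where $\kappa$ is a variance and $\beta$ is the flatness of the curve. Both are unknown, and adaptation to $\beta$ rests on an unproved stochastic ordering of the laws $\mathbb D_\beta$. We calibrate the statistic by reflecting the data about the point of interest. The resulting intervals need no variance estimate, bandwidth or bound on $\beta$. Their asymptotic coverage is exact, uniformly over classes of locally antisymmetric curves that need not follow any power law. We also find the exponential tail rate of every $\mathbb D_\beta$, show that driftless Brownian motion has the heaviest tail up to a polynomial factor, and prove the conjectured ordering at small significance levels. The ordering at all levels remains open.

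## 1 Introduction

We consider confidence intervals for the value $\theta_0(a_0)$ of a nondecreasing treatment effect curve, estimated from observational data with a continuous treatment. Doss (2025) inverts a likelihood ratio statistic $S_n$ built from the pseudo-outcomes of Kennedy et al. (2017). The main result there (Theorem 3.5) assumes that $\theta_0(a)-\theta_0(a_0)\sim\rho\,\mathrm{sign}(a-a_0)|a-a_0|^\beta$ with $0<\beta<\infty$, and concludes that $S_n\to_d\kappa\mathbb D_\beta$ under the null hypothesis.

To use this limit, one estimates $\kappa$ by kernel smoothing and takes a quantile of $\mathbb D_{\mathfrak b}$, where $\mathfrak b$ is an assumed upper bound on $\beta$. This is valid if $\mathbb D_\beta$ increases stochastically with $\beta$, which Doss observed in simulations. Doss also conjectured that a driftless law $\mathbb D_\infty$ dominates all the others. Even if both statements hold, the test is conservative unless $\beta=\mathfrak b$.

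Our contributions are as follows.

1. We give a critical value for $S_n$ with exact asymptotic level that involves neither $\kappa$ nor $\beta$ (Theorem 3.2). It is valid uniformly, and also for curves at which $S_n$ has no limit distribution. We determine the order of the interval's length as well.
2. We show that $\log\mathbb P(\mathbb D_\beta>x)\sim-c_\beta x/2$, where $c_\beta$ solves an explicit equation and decreases from $3$ to $\sqrt2$. The tail for any symmetric convex drift is at most a polynomial multiple of the tail of $\mathbb D_\infty$ (Theorem 3.3).
3. We prove the conjectured ordering in the upper tail, uniformly over $\beta\le\mathfrak b$. Hence Doss's adaptive test is valid at all sufficiently small levels (Theorem 3.4).

The third result falls short of the full conjecture. Its threshold depends on $\mathfrak b$ and is not explicit, so it does not certify a particular level such as $0.05$. The first result holds at every level and does not use the conjecture.

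Section 2 sets up the problem and the method, Section 3 states the results, and Section 4 compares the tail rates with published critical values. Proofs are in the Appendices.

### 1.1 Literature on inference for monotone functions

The likelihood ratio approach and the law $\mathbb D_1$ are due to Banerjee and Wellner (2001); see also Groeneboom and Jongbloed (2015). Westling, Gilbert and Carone (2020) introduced causal isotonic regression, including cross fitting. Doss and VandenBerg (2026) study the related problem of confidence bands.

Several methods address unknown flatness. Deng, Han and Zhang (2021) use a pivot whose law depends on $\beta$. The bootstrap of Cattaneo, Jansson and Nagasawa (2024) needs an upper bound on $\beta$. Subsampling (Politis and Romano, 1994) applies when $S_n$ has a limit, but needs a block size. In Gaussian models, the conservative intervals of Cai, Low and Xia (2013) are valid for all monotone functions, a guarantee we do not claim.

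Closest to our first result is the work of Mallick, Sarkar and Kuchibhotla (2023). They derive limits with general convex drift for the non-causal isotonic estimator, and use their symmetry to form intervals from estimates on disjoint subsamples. We keep the full-sample likelihood ratio and use the symmetry in a randomization test. That idea follows the tests under approximate symmetry of Canay, Romano and Shaikh (2017) and Canay and Kamat (2018), in the Monte Carlo form of Dwass (1957).

## 2 Causal notation and problem setup

### 2.1 Notation

We observe $n$ i.i.d. copies of $(L,A,Y)$, consisting of covariates, a real treatment with density $f_0$, and an outcome. Let $P_L$ be the law of $L$, let $\mu_0(a,l)=\mathbb E(Y\mid A=a,L=l)$, and let $g_0(a,l)$ be the conditional density of $A$ given $L=l$ divided by $f_0(a)$. The target is
$$\theta_0(a)=\int\mu_0(a,l)\,dP_L(l).$$
It is the causal dose-response curve under the usual identifying assumptions, which our proofs do not use. Put
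$$t_0=\theta_0(a_0),\qquad \omega_\pm(h)=\pm\{\theta_0(a_0\pm h)-t_0\},\qquad \|m\|_a^2=\int m(a,l)^2\,dP_L(l),$$
and write $x^+=\max(x,0)$.

### 2.2 Limit distribution notation

For $X:[0,\infty)\to(-\infty,\infty]$ with $X(0)=0$, let $X^*(u)=\sup_{s\ge0}\{us-X(s)\}$. For a pair $X=(X_-,X_+)$ define
$$G(u)=X_-^*(-u)-X_+^*(u),\qquad D(X;y)=2\sup_v\int_y^vG(u)\,du,\qquad U(X)=2\int_0^\infty G(u)^+du,$$
and $D(X)=D(X;0)$. The function $G$ is nonincreasing. Thus $D(X)=U(X_-,X_+)+U(X_+,X_-)$, and at most one of the two terms is nonzero. Replacing $X$ by $aX(b\,\cdot)$, with $a,b>0$, multiplies $D$ and $U$ by $a^2b$.

Let $\mathcal C$ be the class of drifts $\Psi(s)=\int_0^s\psi$, where $\psi:(0,\infty)\to[0,\infty]$ is nondecreasing and $\psi(1-)\le1\le\psi(1+)$. The last condition only fixes the Brownian scale. Write $\bar u=\psi(\infty)\in[1,\infty]$. For independent standard Brownian motions $W_\pm$, set
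$$\mathbb D_\Psi=D(\Psi+W_-,\Psi+W_+).$$
We write $\Psi_\beta$ and $\mathbb D_\beta$ when $\psi(s)=s^\beta$, $0\le\beta\le\infty$. In particular $\Psi_\infty$ is $0$ on $[0,1]$ and $\infty$ beyond, so $\mathbb D_\infty$ comes from driftless Brownian motion on $[-1,1]$.

For $0<\beta<\infty$ this is Doss's variable $\int\{\hat\theta^2-(\hat\theta^0)^2\}$, where $\hat\theta$ and $\hat\theta^0$ are the full and null slope processes. Indeed, suppose that $G$ vanishes at $\lambda>0$, and let $\tau_\pm(u)$ be the maximizers in $X_\pm^*(\pm u)$. The level sets $\{\hat\theta>u\}$ and $\{\hat\theta^0>u\}$ differ only for $0<u<\lambda$, by an interval of length $\tau_-(u)+\tau_+(u)=-G'(u)$. So the integral equals $-2\int_0^\lambda uG'(u)\,du=2\int_0^\lambda G$. The case $\lambda<0$ is symmetric.

### 2.3 Method setup

Split the indices into a fixed number of folds of nearly equal size. For $i$ in fold $V$, with $(\hat\mu,\hat g)$ fitted outside $V$, define
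$$\hat\xi_i=\frac{Y_i-\hat\mu(A_i,L_i)}{\hat g(A_i,L_i)}+\frac1{|V|}\sum_{k\in V}\hat\mu(A_i,L_k).$$
We pool all folds. Let $\mathrm{RSS}(t)$ be the minimum of $\sum_i\{\hat\xi_i-\theta(A_i)\}^2$ over nondecreasing $\theta$ with $\theta(a_0)=t$, and let
$$S_n(t)=\mathrm{RSS}(t)-\min_v\mathrm{RSS}(v).$$
Doss imposes the constraint at the nearest observation below $a_0$. At $t=t_0$ the two versions agree with probability tending to one (Appendix A).

Label the observations above $a_0$ by $+1,\dots,+n_+$ and those below by $-1,\dots,-n_-$, in order of distance from $a_0$. Let $\tilde t$ minimize $S_n$; for instance, take the isotonic fit at observation $-1$. For $j\le n_0=\min(n_-,n_+)$ put
$$e_j=\tfrac12(\hat\xi_{+j}-\hat\xi_{-j}),\qquad o_j=\tfrac12(\hat\xi_{+j}+\hat\xi_{-j})-\tilde t .$$
Fix integers $1\le r\le B$. For $b=1,\dots,B$, draw independent fair signs $\sigma_j^b$ and form the $2n_0$ responses
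$$\xi^b_{\pm j}=\pm e_j+\sigma^b_jo_j .$$
Let $S_n^b$ be the statistic for the tested value $0$ computed from these responses. Let $\hat q_n$ be the $r$th smallest of $S_n^1,\dots,S_n^B$. Our confidence interval is
$$I_n=\{t:S_n(t)\le\hat q_n\}.$$

A negative sign reflects a pair of observations through the point $(a_0,\tilde t)$. This preserves $e_j$, which carries the unknown local shape of $\theta_0$. The critical value is computed once and serves for every $t$.

## 3 Causal isotonic regression

### 3.1 Modeling assumptions

The law of the data may depend on $n$, so the results are uniform. The following are held fixed: constants $C,h_0>0$, and nondecreasing functions $\underline\omega,\overline\omega:(0,h_0]\to(0,1/(2C)]$ with $\overline\omega(0+)=0$.

**Assumption N1.** There are nonrandom $\mu_\infty,g_\infty$, with $\mu_\infty=\mu_0$ or $g_\infty=g_0$, such that for each fold:

- $|\hat\mu|,|\mu_\infty|\le C$, and $1/C\le\hat g,g_\infty\le C$;
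- $\varepsilon(a)=\|\hat\mu-\mu_\infty\|_a+\|\hat g-g_\infty\|_a$ satisfies $\int\varepsilon f_0\to_p0$ and $\sup_{|a-a_0|\le h_0}\varepsilon(a)\to_p0$.

Let $\xi=(Y-\mu_\infty(A,L))/g_\infty(A,L)+\int\mu_\infty(A,l)\,dP_L(l)$. Then $\mathbb E(\xi\mid A)=\theta_0(A)$. Write $\kappa_0(a)=\mathrm{Var}(\xi\mid A=a)$ and $\kappa=\kappa_0(a_0)$, which is Doss's variance parameter.

**Assumption CM.** We have $g_0\le C$, $\mathbb E(|Y|^{2+1/C}\mid A,L)\le C$, and $f_0(a_0),\kappa\in[1/C,C]$. For $0<|a-a_0|\le h_0$,
$$|f_0(a)-f_0(a_0)|+|\kappa_0(a)-\kappa|\le\overline\omega(|a-a_0|).$$

**Assumption M.** The curve $\theta_0$ is nondecreasing, and on $(0,h_0]$ we have $\underline\omega\le\omega_\pm\le\overline\omega$ and $|\omega_+/\omega_--1|\le\overline\omega$.

For a fixed curve, Assumption M says only that $\omega_\pm(h)$ are positive, tend to $0$, and have ratio tending to $1$. It therefore contains Doss's flatness assumption for every $\beta$. Define the local scales
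$$h_n=\inf\{h:nf_0(a_0)h\,\omega_+(h)^2\ge\kappa\},\qquad N=nf_0(a_0)h_n,\qquad\delta_n=\sqrt{\kappa/N}.$$
The bound $\underline\omega$ gives $h_n\to0$, and then $\overline\omega$ gives $N\to\infty$. Under Doss's flatness assumption, $\delta_n\asymp n^{-\beta/(2\beta+1)}$. If $\omega_\pm(h)=e^{-1/h}$, then $\delta_n\asymp\sqrt{\log n/n}$.

**Assumption N2.** For each fold,
$$\sup_{|a-a_0|\le h_0}\frac{\|\hat\mu-\mu_0\|_a\,\|\hat g-g_0\|_a}{\delta_n+|\theta_0(a)-t_0|}\to_p0 .$$

This follows from the product rate condition in Remark 3.1 of Doss (2025). Our remaining conditions differ from Doss's. Cross fitting replaces the entropy bounds, and we require local consistency of the nuisance estimators and slightly more than two moments.

### 3.2 Likelihood ratio asymptotics

We first record the limit theory on which the calibration rests. Let $\psi_n(s)=\omega_+(h_ns)/\delta_n$.

**Theorem 3.1.** *Let Assumptions N1, N2, CM and M hold. Every subsequence has a further subsequence along which $\psi_n\to\psi$ at the continuity points of $\psi$, for some $\Psi=\int_0^\cdot\psi\in\mathcal C$. Along it,*
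$$S_n(t_0)/\kappa\to_d\mathbb D_\Psi,$$
*and $\mathbb D_\Psi$ has no atoms. In particular, suppose that the law of the data is fixed and that $\omega_+(sh)/\omega_+(h)\to s^\beta$ as $h\downarrow0$ for all $s>0$, where $\beta\in[0,\infty]$. Then $S_n(t_0)\to_d\kappa\mathbb D_\beta$.*

Thus $\mathbb D_\infty$ is the actual limit at infinitely flat points such as $\omega_\pm(h)=e^{-1/h}$.

### 3.3 An adaptive procedure with exact level

**Theorem 3.2.** *Let Assumptions N1, N2, CM and M hold. Then $I_n$ is an interval, and*
$$\mathbb P\{\theta_0(a_0)\in I_n\}\to\frac r{B+1}.$$
*Moreover, $|I_n|/\delta_n$ and $\delta_n/|I_n|$ are both bounded in probability.*

For example, $B=999$ and $r=950$ give asymptotic coverage exactly $0.95$. Under Doss's flatness assumption the length has order $n^{-\beta/(2\beta+1)}$, simultaneously for all $\beta$.

**Remark 3.1.** Assumption M excludes unequal one-sided derivatives, as Doss's assumption does. It also excludes curves that are constant near $a_0$. For such curves no universal multiple of $\kappa$ is a valid critical value, as the following example shows.

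Let $A\sim U[-1,1]$, a fair sign $L$, and $\epsilon\sim N(0,1)$ be independent. Put $Y=\sigma L+\epsilon$ and $a_0=0$. With the true nuisance functions and a single fold, $\hat\xi_i=\epsilon_i+\sigma\bar L_n$ and $\kappa=1$. Lemmas A.1 and A.2, with $N=n/2$, give
$$S_n(0)\to_dD\big(\Psi_\infty+W_-,\Psi_\infty+W_+;\,\sigma Z/\sqrt2\big),$$
where $Z$ is an independent standard normal variable. This limit tends to infinity as $\sigma\to\infty$.

### 3.4 Ordering of the limit distributions

For $\beta\in(0,\infty]$ let $p=1+1/\beta$, and let $c_\beta\in(1,3)$ be the unique solution of
$$(p+1)(c+1)\Big(\frac{c-1}2\Big)^p=1.\tag{1}$$
Set $c_0=3$. Then $c_\infty=\sqrt2$, and $c_\beta$ is strictly decreasing in $\beta$. To see this, note that the left side of (1) increases in $c$. At a root we have $\log\frac{c-1}2<-(\log4)/p$, so its logarithmic derivative in $p$, namely $\frac1{p+1}+\log\frac{c-1}2$, is negative.

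**Theorem 3.3.** *There is an absolute constant $K$ such that the following hold, with $x\ge3$ in (a) and (b).*

*(a) For all $\beta\in[0,\infty]$, $\ \mathbb P(\mathbb D_\beta>x)\le Kx^3e^{-c_\beta x/2}$.*

*(b) $\displaystyle x^{-K}e^{-x/\sqrt2}\le\mathbb P(\mathbb D_\infty>x)\le\sup_{\Psi\in\mathcal C}\mathbb P(\mathbb D_\Psi>x)\le Kx^3e^{-x/\sqrt2}$.*

*(c) For all $\beta\in(0,\infty]$, $\ x^{-1}\log\mathbb P(\mathbb D_\beta>x)\to-c_\beta/2$ as $x\to\infty$.*

By (b), the smallest level-$\alpha$ critical value that is valid for every $\Psi\in\mathcal C$ is
$$\sqrt2\log(1/\alpha)+O(\log\log(1/\alpha)),\qquad\alpha\to0.$$
The critical value of $\mathbb D_\infty$ has the same expansion.

Tail rates alone do not give a common threshold for values of $\beta$ close to $\mathfrak b$. The next theorem does.

**Theorem 3.4.** *(a) For $0<b_1<b_2<\infty$ there is $x_0$ such that, for every $x\ge x_0$, the map $\beta\mapsto\mathbb P(\mathbb D_\beta>x)$ is strictly increasing on $[b_1,b_2]$.*

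*(b) For $0<\mathfrak b<\infty$ there is $x_0$ such that, for all $x\ge x_0$ and all $\beta\in[0,\mathfrak b)$,*
$$\mathbb P(\mathbb D_\beta>x)<\mathbb P(\mathbb D_{\mathfrak b}>x)<\mathbb P(\mathbb D_\infty>x).$$

Consequently there is $\alpha_0(\mathfrak b)>0$ with the following property. For $\alpha\le\alpha_0(\mathfrak b)$ and consistent $\hat\kappa$, the test that rejects when $S_n(t_0)/\hat\kappa$ exceeds the $1-\alpha$ quantile of $\mathbb D_{\mathfrak b}$ has limiting size at most $\alpha$ for every $\beta\le\mathfrak b$.

## 4 Numerical comparison

The variable $\chi_1^2/c_\beta$ has the same tail rate as $\mathbb D_\beta$. The table compares its $0.95$ quantile with the Monte Carlo values in Table 1 of Doss (2025). The agreement is an observation, and we claim no error bound for it.

| $\beta$ | 0.2 | 0.4 | 0.6 | 1 | 2 | 5 | $\infty$ |
|---|---|---|---|---|---|---|---|
| $c_\beta$ | 2.192 | 1.955 | 1.832 | 1.702 | 1.578 | 1.485 | 1.414 |
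| quantile of $\chi^2_1/c_\beta$ | 1.75 | 1.97 | 2.10 | 2.26 | 2.44 | 2.59 | 2.72 |
| Monte Carlo | 1.81 | 1.98 | 2.10 | 2.25 | 2.44 | 2.57 | – |

# Appendices

Throughout, $\mathbb B$ is the Banach space of continuous functions $w$ on $[0,\infty)$ with $w(0)=0$ and $w(s)/s\to0$ as $s\to\infty$, normed by $\|w\|=\sup_s|w(s)|/(1+s)$. We put $\mathsf e(s)=1-e^{-s}$. The constant $K$ may change from line to line.

## A Causal statistic: lemmas, remainder terms, and proofs

### A.1 Deterministic lemmas

Define $X_{n,\pm}(k/N)=\pm(N\delta_n)^{-1}\sum_{j\le k}(\hat\xi_{\pm j}-t_0)$. Interpolate linearly, and set $X_{n,\pm}=\infty$ beyond $n_\pm/N$.

**Lemma A.1.** *We have $S_n(t_0+\delta_ny)=\kappa D(X_n;y)$ for all $y$. In particular $S_n$ is convex.*

*Proof.* For nondecreasing $\theta_j\ge t$,
$$\sum_j(\hat\xi_{+j}-\theta_j)^2=\sum_j(\hat\xi_{+j}-t)^2+2\int_t^\infty\sum_{j:\theta_j>u}(u-\hat\xi_{+j})\,du .$$
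The inner sum runs over $j>k(u)$, where $k(\cdot)$ is nondecreasing. It is smallest when $k(u)$ attains $R_n(u)=\max_{k\ge0}\sum_{j\le k}(u-\hat\xi_{+j})$. The largest such maximizer is nondecreasing in $u$, so this choice is feasible. Differentiating in $t$, the minimal sum of squares on the right of $a_0$ has derivative $2R_n(t)$.

In the same way, the minimal sum on the left has derivative $-2L_n(t)$, where $L_n(u)=\max_{k\ge0}\sum_{j\le k}(\hat\xi_{-j}-u)$. Hence $S_n(t)=2\sup_v\int_t^v(L_n-R_n)$. Now rescale, using $N\delta_n^2=\kappa$. ∎

**Lemma A.2.** *Let $\Psi_n:[0,\infty)\to[0,\infty]$ be convex with $\Psi_n(0)=0$. Suppose that $\Psi_n\to\Psi\in\mathcal C$ pointwise, except possibly at the right endpoint of $\{\Psi<\infty\}$. Let $w_n\to w$ in $\mathbb B$, and let $X_n=\Psi_n+w_n+r_n$, where $|r_n(s)|\le\eta_n\{1+s+\Psi_n(s)\}$ and $\eta_n\to0$. Then $X_n^*(u)\to(\Psi+w)^*(u)$ for $u\ne\bar u$. The limit is finite for $u<\bar u$ and infinite for $u>\bar u$.*

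*If both members of a pair satisfy these conditions with the same $\Psi$, then $D(X_n;y)\to D(\Psi+w_-,\Psi+w_+;y)$ for $|y|<\bar u$.*

*Proof.* Pointwise convergence and the left continuity of $\Psi$ give $\liminf X_n^*(u)\ge(\Psi+w)^*(u)$. This settles the case $u>\bar u$.

For $u<\bar u$, choose $u'\in(u^+,\bar u)$ and a point $s_0$ of convergence with $\Psi(s_0)>u's_0$. By convexity, $\Psi_n(s)\ge u's$ for all $s\ge s_0$ and large $n$. So $us-X_n(s)<0$ outside a fixed compact set. If $s_n\to s$, monotonicity of $\Psi_n$ gives $\liminf\Psi_n(s_n)\ge\Psi(s)$. Applying this to near-maximizers gives $\limsup X_n^*(u)\le(\Psi+w)^*(u)<\infty$.

For a pair, the monotone functions $G_n$ converge to $G$ except at $\pm\bar u$. The limit is finite on $(-\bar u,\bar u)$, positive far to the left, and negative far to the right. Dominated convergence finishes the proof. ∎

We also need two facts about $X_\pm=\Psi+W_\pm$. They hold almost surely, and continue to hold after adding arbitrary multiples of $\mathsf e$.

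First, $\liminf_{s\downarrow0}W_\pm(s)/s=-\infty$. Hence $X_\pm^*(u)>0$ for every $u$, and all maximizers are positive.

Second, $X_\pm^*(u)\uparrow\infty$ as $u\uparrow\bar u$. This is clear if $\bar u=\infty$, and follows from $\inf W_\pm=-\infty$ otherwise.

So $G$ decreases continuously and strictly from $\infty$ to $-\infty$ on $(-\bar u,\bar u)$. We denote its zero by $\lambda_0$.

### A.2 Remainder terms

We use the Hájek–Rényi inequality. For independent centered $Z_j$ and nondecreasing $b_k>0$,
$$\mathbb P\Big(\max_k\Big|\sum_{j\le k}Z_j\Big|/b_k>\eta\Big)\le\eta^{-2}\sum_j\mathrm{Var}(Z_j)/b_j^2 .$$
By the law of large numbers for binomial counts,
$$|A_{\pm\lceil sN\rceil}-a_0|/h_n\to_ps\quad\text{for each }s>0.\tag{2}$$

**Lemma A.3.** *Fix one side of $a_0$ and drop the sign from the labels. Let $\Delta_j=\hat\xi_j-\xi_j$ and $b_k=(N+k)\delta_n+\sum_{j\le k}|\theta_0(A_j)-t_0|$. Then*
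$$\max_k\Big|\sum_{j\le k}\Delta_j\Big|/b_k\to_p0,\qquad\sum_{j\le MN}\Delta_j^2=o_p(N)\quad\text{for each }M.$$

*Proof.* It suffices to treat the terms from one fold $V$. Let $\mathcal T$ be generated by all the treatments and the data outside $V$. Write $\Delta_j=v_j+m(A_j)+\zeta_j$, where
$$v_j=\frac1{|V|}\sum_{k\in V}\hat\mu(A_j,L_k)-\int\hat\mu(A_j,l)\,dP_L(l),\qquad m(a)=\int(\mu_0-\hat\mu)\Big(\frac{g_0}{\hat g}-1\Big)(a,l)\,dP_L(l).$$
Given $\mathcal T$, the $\zeta_j$ are independent and centered. The bounds in N1 and CM give
$$m(A_j)^2+\mathbb E(\zeta_j^2\mid\mathcal T)\le K\varepsilon(A_j)^2,\qquad|m(a)|\le K\|\hat\mu-\mu_0\|_a\|\hat g-g_0\|_a .$$

*The terms $v_j$.* In the original labeling, $\mathbb E(v_i^2\mid A_i)\le K/n$. So $\sum_jv_j^2=O_p(1)$, and by (2), $\sum_{j\le MN}v_j^2=O_p(h_n)$. Apply the Cauchy–Schwarz inequality. For $k\le MN$, use $b_k\ge2\sqrt{\kappa k}$ to get $\sum_{j\le k}|v_j|/b_k=o_p(1)$. For $k>MN$, use $b_k\ge k\delta_n$ to get the bound $M^{-1/2}O_p(1)$. Then let $M\to\infty$.

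*The terms $\zeta_j$.* Since $\varepsilon$ is bounded, the conditional Hájek–Rényi bound is at most $K\eta^{-2}\{\max_{j\le MN}\varepsilon(A_j)^2+1/M\}$. The first term is $o_p(1)$ by N1 and (2), and $M$ is arbitrary.

*The terms $m(A_j)$.* By N2, the observations within $h_0$ of $a_0$ contribute $o_p(1)\,b_k$, uniformly in $k$. By N1, all the others together contribute $o_p(n)$. With probability tending to one, $b_k\ge n/K$ for every $k$ that reaches one of those others. This is because a positive fraction of the sample lies on the given side at distance between $h_0/2$ and $h_0$, where $|\theta_0-t_0|\ge\underline\omega(h_0/2)$.

The second assertion follows from the same moment bounds. ∎

### A.3 Proofs of Theorems 3.1 and 3.2

*Step 1: the drift.* By the definition of $h_n$, we have $s\psi_n(s)^2<1$ for $s<1$ and $s\psi_n(s)^2\ge1$ for $s>1$. Helly's theorem therefore gives the subsequences in Theorem 3.1, with limits in $\mathcal C$. Under regular variation, these inequalities force every limit to be $s^\beta$. The conclusions of Theorem 3.2 do not involve $\Psi$, so we may work along one such subsequence.

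Let $\Psi_{n,\pm}$ be defined like $X_{n,\pm}$, with $\theta_0(A_{\pm j})$ in place of $\hat\xi_{\pm j}$. These functions are convex and nonnegative. By (2), monotonicity and $\omega_+/\omega_-\to1$, the slopes of both converge in probability to $\psi$ at its continuity points. Hence both converge in probability to $\Psi$, in the sense required by Lemma A.2.

*Step 2: the statistic.* Let $\epsilon_j=\xi_j-\theta_0(A_j)$ and $W_{n,\pm}(k/N)=\pm(N\delta_n)^{-1}\sum_{j\le k}\epsilon_{\pm j}$. Interpolate linearly, and extend as a constant after the last observation.

Given the treatments, the errors are independent and centered, with bounded moments of order $2+1/C$. The invariance principle gives convergence on compact sets to independent Brownian motions $W_\pm$. The Hájek–Rényi inequality gives
$$\mathbb P\Big(\sup_{s\ge M}|W_{n,\pm}(s)|/s>\eta\Big)\le K/(M\eta^2),\tag{3}$$
so the convergence holds in $\mathbb B^2$.

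By Lemma A.3, $X_{n,\pm}=\Psi_{n,\pm}+W_{n,\pm}+r_{n,\pm}$, where the remainders are as in Lemma A.2 with $\eta_n\to_p0$. Skorokhod's representation theorem and Lemmas A.1 and A.2 now give
$$S_n(t_0)/\kappa\to_d\mathbb D_\Psi,\qquad(\tilde t-t_0)/\delta_n\to_d\lambda_0 .$$

Also $\mathbb P\{L_n(t_0)>0\}\to1$. On that event the null fit at observation $-1$ equals $t_0$, since otherwise raising the nearest left-hand values would reduce the sum of squares. This proves the agreement with Doss's constraint stated in Section 2.3.

*Step 3: the replicates.* Let $O_n^b(k/N)=(N\delta_n)^{-1}\sum_{j\le k}\sigma_j^bo_j$, extended like $W_{n,\pm}$, and let $E_n=(X_{n,-}+X_{n,+})/2$. Lemma A.1, applied to the reflected responses, gives
$$S_n^b=\kappa D(E_n-O_n^b,\,E_n+O_n^b).$$

For each $s$, the differences $o_j-(\epsilon_{+j}+\epsilon_{-j})/2$ with $j\le sN$ have sum of squares $o_p(N)$. This follows from Lemma A.3, from $\omega_\pm\le\overline\omega$, and from $\tilde t-t_0\to_p0$. Therefore
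$$\frac1{N\kappa}\sum_{j\le sN}o_j^2\to_p\frac s2\quad\text{for every }s .$$
The limit is continuous in $s$, so also $\max_{j\le sN}o_j^2=o_p(N)$.

Given the data, the invariance principle thus applies to $O_n^1,\dots,O_n^B$. The limits $O^1,\dots,O^B$ are independent Brownian motions with variance $1/2$ per unit time. They do not depend on the data, so they are independent of $W_\pm$.

We have $o_j^2\le\hat\xi_{+j}^2+\hat\xi_{-j}^2+2\tilde t^2$, and the $\hat\xi_j$ have bounded second moments given the treatments. So the Hájek–Rényi inequality gives (3) for $O_n^b$ on the event $|\tilde t-t_0|\le1$. The convergence therefore holds in $\mathbb B$.

Put $E=\Psi+(W_++W_-)/2$ and $O^0=(W_+-W_-)/2$. By Lemma A.2,
$$\kappa^{-1}\big(S_n(t_0),S_n^1,\dots,S_n^B\big)\to_d(D^0,\dots,D^B),\qquad D^b=D(E-O^b,E+O^b).$$
The process $O^0$ is independent of $E$ and has the same law as $O^1$. Hence $D^0,\dots,D^B$ are i.i.d. given $E$.

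*Step 4: coverage.* Write $O^0=O^\perp+Z\mathsf e$, where $Z$ is a nondegenerate normal variable independent of $(E,O^\perp)$. All maximizers are positive, so $G(u)$ is strictly increasing in $Z$ for each $|u|<\bar u$.

As a function of $Z$, the variable $D^0$ is therefore strictly decreasing while $G(0)<0$ and strictly increasing while $G(0)>0$. Also $G(0)=0$ for at most one value of $Z$. So $D^0$ has no atoms given $E$, which completes the proof of Theorem 3.1.

It follows that there are no ties, and that the rank of $D^0$ among $D^0,\dots,D^B$ is uniform. Hence $\mathbb P\{S_n(t_0)\le\hat q_n\}\to r/(B+1)$.

*Step 5: length.* In the almost sure representation, $\hat q_n/\kappa$ tends to some $q\in(0,\infty)$. The convex functions $D(X_n;\cdot)$ converge near $\lambda_0$ to a continuous function that vanishes only at $\lambda_0$. Take a small interval around $\lambda_0$ on which this limit is less than $q$. By convexity, the sets $\{y:D(X_n;y)\le\hat q_n/\kappa\}$ eventually contain that interval and stay bounded. These sets are $(I_n-t_0)/\delta_n$. ∎

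## B Limit distributions: proofs

We use two published results.

**Brownian majorant** (Groeneboom, 1983). The slopes $a_i$ and lengths $\ell_i$ of the segments of the concave majorant of Brownian motion on $[0,\infty)$ form a Poisson process on $(0,\infty)^2$ with intensity $(2\pi\ell)^{-1/2}e^{-a^2\ell/2}\,da\,d\ell$.

**Schilder's theorem** (Deuschel and Stroock, 1989, Theorem 1.3.27). As $x\to\infty$, the pair $x^{-1/2}(W_-,W_+)$ satisfies the large deviation principle in $\mathbb B^2$ with speed $x$. The rate function is $|y|_H^2/2$, where $|y|_H^2=\int(\dot y_-^2+\dot y_+^2)$, and it has compact level sets.

For $X_\pm=\Psi+y_\pm$, write
$$L(u)=X_-^*(-u),\qquad R(u)=X_+^*(u),\qquad I(\lambda)=\int_0^\lambda\Psi^*(u)\,du .$$
Note that $\Psi^*(u)=\int(u-\psi)^+$, that $\Psi^*(1)\le1$, and that $\Psi^*(u)\ge(u-1)^+$.

For $c>0$ and $0<\lambda<\bar u$, let $g=(\lambda-\psi)^+/(1+c)$. Evaluate the supremum defining $R(u)$ at $s(u)=|\{g>\lambda-u\}|$ and integrate over $u$. This gives
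$$\int_0^\lambda R\ \ge\ \int\{(\lambda-\psi)g-g^2/2\}-\int g\,dy_+\ =\ \big(c+\tfrac12\big)\int g^2-\int g\,dy_+ .\tag{4}$$
Moreover,
$$\frac{c(1+c)}2\int g^2=\frac c{1+c}\,I(\lambda).\tag{5}$$

### B.1 Tail bounds

**Lemma B.1.** *Let $\Psi\in\mathcal C$ and $c_*\in[\sqrt2,3]$ satisfy*
$$(1+c_*)\,\lambda\,\Psi^*\big((c_*-1)\lambda/2\big)\le I(\lambda)\quad\text{for }0<\lambda<\bar u.\tag{6}$$
*Then $\mathbb P(\mathbb D_\Psi>x)\le Kx^3e^{-c_*x/2}$ for $x\ge3$, with $K$ absolute.*

*Proof.* Take $y_\pm=W_\pm$. Put $\eta=1/x$, $c=c_*-\eta>1$ and $c_1=c+\eta/3$. By (4), (5) and the normal moment generating function,
$$\mathbb E\exp\Big(-c\int_0^\lambda R\Big)\le\exp\Big(-\frac c{1+c}I(\lambda)\Big).\tag{7}$$

Let $\nu=(c_*-1)\lambda/2$. Since $\Psi(s)\ge\nu s-\Psi^*(\nu)$, we have $L(u)\le\Psi^*(\nu)+\mathcal E(\nu+u)$, where
$$\mathcal E(a)=\sup_s\{-W_-(s)-as\}=\sum_i\ell_i(a_i-a)^+ .$$
By Brownian scaling, the law of $\int_0^\lambda\mathcal E(\nu+u)\,du$ does not depend on $\lambda$. For $\lambda=1$, the exponential formula for Poisson processes gives
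$$\log\mathbb E\exp\Big(c_1\int_0^1\mathcal E(\nu+u)\,du\Big)=\int_\nu^\infty\{Q(a)^{-1/2}-a^{-1}\}\,da,$$
where $Q(a)=a^2-2c_1\int_0^1(a-\nu-u)^+du$.

On $[\nu,\nu+1]$ the function $Q(a)=a^2-c_1(a-\nu)^2$ is concave. It is at least $\nu^2$ at both endpoints, because $c_1\le c_*=2\nu+1$. For $a\ge\nu+1$,
$$Q(a)=(a-c_1)^2+c_1(c_*-c_1)\ge(a-c_1)^2+2\eta/3 .$$
So the integral is at most $\log(1/\eta)+K$. With (6), for every $\lambda<\bar u$,
$$\mathbb E\exp\Big(c_1\int_0^\lambda L\Big)\le\frac K\eta\exp\Big(\frac{c_1}{1+c_*}I(\lambda)\Big).\tag{8}$$

Since $G=L-R$ is nonincreasing,
$$e^{cU/2}\le e^{3L(0)/2}+c\int_{1/2}^{\bar u}G(\lambda)^+\exp\Big(c\int_0^\lambda G\Big)\,d\lambda .$$
The first term has bounded mean, because $L(0)\le1+\mathcal E(1)$ and $\mathcal E(1)$ is exponential with rate $2$. In the second term, use
$$G(\lambda)^+\le\frac1\lambda\int_0^\lambda L\le\frac3{\eta\lambda}\exp\Big(\frac\eta3\int_0^\lambda L\Big).$$
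The processes $L$ and $R$ are independent, and
$$\frac c{1+c}-\frac{c_1}{1+c_*}=\frac{\eta(2c-1)}{3(1+c)(1+c_*)}\ge\frac\eta{48}.$$
Hence (7) and (8) give
$$\mathbb Ee^{cU/2}\le K+K\eta^{-2}\int_{1/2}^\infty\lambda^{-1}e^{-\eta\{(\lambda-1)^+\}^2/96}\,d\lambda\le K\eta^{-3}.$$
Finally, $\mathbb P(\mathbb D_\Psi>x)=2\,\mathbb P(U>x)$, and Markov's inequality applies. ∎

*Proof of Theorem 3.3(a) and (b).* For $\beta>0$ we have $\Psi_\beta^*(u)=u^p/p$ on $[0,\infty)$. So (1) says exactly that (6) is an equality when $c_*=c_\beta$. For $\beta=0$, both sides of (6) vanish. This proves (a).

For general $\Psi$, convexity and $\Psi^*(0)=0$ give
$$\lambda\Psi^*\big((\sqrt2-1)\lambda/2\big)\le(\sqrt2-1)\lambda\Psi^*(\lambda/2)\le(\sqrt2-1)I(\lambda).$$
Thus (6) holds with $c_*=\sqrt2$, which gives the upper bound in (b).

For the lower bound, take $\Psi=\Psi_\infty$. On $[0,1]$ write $W_\pm(s)=Z_\pm s+B_\pm(s)$, with $Z_\pm$ standard normal and $B_\pm$ independent Brownian bridges. The variable $\zeta(a)=\max_s\{as-B_+(s)\}-a^+$ satisfies $\mathbb P\{\zeta(a)>v\}=e^{-2v(v+|a|)}$ for $v\ge0$. So $\mathbb E\zeta(a)\le\min\{1,1/(2|a|)\}$. For $\lambda\ge2$ it follows that $\int_{-\lambda}^\lambda\zeta\le K\log\lambda$ with probability at least $1/2$.

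Let $z=(2-\sqrt2)\lambda$. The event $\{Z_-\le-\sqrt2\lambda,\ Z_+\ge z\}$ is independent of the bridges, and has probability at least $K^{-1}\lambda^{-2}e^{-(4-2\sqrt2)\lambda^2}$. On it, $L(u)\ge\sqrt2\lambda-u$ and $R(u)\le(u-z)^++\zeta(u-z)$. On the intersection of the two events, therefore,
$$U\ge2\int_0^\lambda(L-R)\ge4(\sqrt2-1)\lambda^2-K\log\lambda .$$
The ratio of $4-2\sqrt2$ to $4(\sqrt2-1)$ is $1/\sqrt2$. This proves the lower bound in (b), and also (c) for $\beta=\infty$. ∎

### B.2 The path that produces a large statistic

For $0<\beta<\infty$ and $y\in\mathbb B^2$, let $T(\beta,y)=U(\Psi_\beta+y_-,\Psi_\beta+y_+)$. By Brownian scaling,
$$\mathbb P(\mathbb D_\beta>x)=2\,\mathbb P\{T(\beta,\mathsf Y)>1\},\qquad\mathsf Y=x^{-1/2}(W_-,W_+).\tag{9}$$
Let $\partial_{\mathsf e}$ denote differentiation in $y$ along the direction $(-\mathsf e,\mathsf e)$. Let $H=\partial_\beta\Psi_\beta$. Since $\Psi_\beta(s)=s^{\beta+1}/(\beta+1)$,
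$$H=\frac{\Psi_\beta\log\Psi_\beta}{\beta+1}+k_\beta\Psi_\beta\quad\text{for a constant }k_\beta.\tag{10}$$

**Lemma B.2.** *The map $T$ is locally Lipschitz. With $\tau_\pm(u)$ the maximizers in $X^*_\pm(\pm u)$, the derivatives*
$$\partial_\beta T=2\int_{\{u>0:\,G(u)>0\}}\{H(\tau_+)-H(\tau_-)\}\,du,\qquad\partial_{\mathsf e}T=2\int_{\{u>0:\,G(u)>0\}}\{\mathsf e(\tau_+)+\mathsf e(\tau_-)\}\,du$$
*exist and are continuous in $(\beta,y)$, and $\partial_{\mathsf e}T>0$ when $T>0$. For $\beta$ in a compact subset of $(0,\infty)$, both derivatives grow at most polynomially in $\|y\|$, and*
$$|\partial_\beta T|\le K(1+\|y\|)^K\,\partial_{\mathsf e}T .$$

*Proof.* Let $\|y_\pm\|\le\varrho$. For $u\ge0$ we have $L(u)\le\varrho+\Psi_\beta^*(\varrho)$ and $R(u)\ge u-1-2\varrho$. So $G(u)<0$ beyond a bound that is polynomial in $\varrho$. Any maximizer $s$ satisfies $\Psi_\beta(s)\le(|u|+\varrho)s+\varrho$, so the relevant maximizers are polynomially bounded too. This gives the Lipschitz property.

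The convex functions $X_\pm^*$ are differentiable outside a countable set, and where they are differentiable the maximizers are unique. At such $u$ the maximizers are continuous in $(\beta,y)$, and the envelope theorem applies. At almost every point of $\{G=0\}$ we have $\tau_-+\tau_+=-G'=0$, so that set contributes nothing. Dominated convergence gives the two formulas and their continuity.

If $G(u)>0$, then $\tau_-(u)>0$, which gives the positivity of $\partial_{\mathsf e}T$. The last inequality follows from $|H(s)|\le K(1+s)^K\mathsf e(s)$. ∎

**Lemma B.3.** *Fix $0<\beta<\infty$ and let $c=c_\beta$. The minimum of $|y|_H^2$ over $\{T(\beta,\cdot)\ge1\}$ equals $c$, and is attained at a single point $y_*$. At this point $T=1$ and $\partial_\beta T>0$. Both $y_{*,+}$ and $-y_{*,-}$ are positive on $(0,\infty)$.*

*Proof.* Fix $\lambda>0$, and put $\nu=(c-1)\lambda/2$ and $a=\nu^{1/\beta}$. Let $|y|_H<\infty$.

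*The left side.* Let $\gamma(s)=|\{u\in(0,\lambda):\tau_-(u)>s\}|$, which lies in $[0,\lambda]$. Since $\tau_-$ is nonincreasing,
$$\int_0^\lambda L=-\int\{\gamma^2/2+\gamma(\psi+\dot y_-)\}.$$
Hence
$$c\int_0^\lambda L-\frac12\int\dot y_-^2=-\frac12\int(\dot y_-+c\gamma)^2+c\int\gamma\Big(\frac{c-1}2\gamma-\psi\Big)\le c\lambda\Psi_\beta^*(\nu).$$
Equality forces $\gamma=\lambda1_{(0,a)}$ and $\dot y_-=-c\lambda1_{(0,a)}$.

Conversely, for this $y_-$ the slope of $X_-$ is less than $-\lambda$ on $(0,a)$ and positive afterwards. So $\tau_-(u)=a$ for $u\in[0,\lambda]$, and equality holds.

*The right side.* By (4) and (5),
$$-c\int_0^\lambda R-\frac12\int\dot y_+^2\le-\frac c{1+c}I(\lambda)-\frac12\int(\dot y_+-cg)^2 .$$
For $\dot y_+=cg$, the slope of $X_+$ is $(\psi+c\lambda)/(1+c)$ on $\{\psi<\lambda\}$ and is $\psi$ afterwards. Then
$$\tau_+(u)=\big[\{(1+c)u-c\lambda\}^+\big]^{1/\beta}=s(u)\quad\text{for }0<u<\lambda,$$
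so (4) is an equality.

*The minimizer.* By (1), $c\lambda\Psi_\beta^*(\nu)=cI(\lambda)/(1+c)$. Adding the two bounds gives $2c\int_0^\lambda G\le|y|_H^2$, with equality exactly at the path $y^\lambda$ just described. Taking the supremum over $\lambda$ gives $cT\le|y|_H^2$. When $T>0$, equality holds exactly at the paths $y^\lambda$. Since $|y^\lambda|_H^2$ is a positive multiple of $\lambda^{p+1}$, exactly one of these paths has $T=1$. This is $y_*$.

*The derivative.* At $y^\lambda$, the value $\lambda$ maximizes $v\mapsto\int_0^vG$, and $G$ is strictly decreasing on $[0,\lambda]$. So $\{u>0:G(u)>0\}=(0,\lambda)$. By (1) again,
$$\frac1\lambda\int_0^\lambda\Psi_\beta(\tau_+(u))\,du=\frac{\lambda^p}{(\beta+1)(p+1)(1+c)}=\frac{\nu^p}{\beta+1}=\Psi_\beta(a).$$
Thus, for $u$ uniform on $(0,\lambda)$, the nonconstant variable $\Psi_\beta(\tau_+(u))$ has mean equal to the constant $\Psi_\beta(\tau_-(u))$. By (10), $H$ is a strictly convex function of $\Psi_\beta$. Jensen's inequality and Lemma B.2 give $\partial_\beta T>0$. ∎

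*Proof of Theorem 3.3(c) for $\beta<\infty$.* The points $y_*+z(-\mathsf e,\mathsf e)$ with $z>0$ lie in the open set $\{T>1\}$, and their rates tend to $c_\beta/2$ as $z\downarrow0$. Now apply the lower bound in Schilder's theorem to (9). The matching upper bound is part (a). ∎

### B.3 Proof of Theorem 3.4

For (a), compactness allows us to work in a neighborhood of a fixed $\beta_*\in(0,\infty)$. Let $y_*$ and $c=c_{\beta_*}$ be as in Lemma B.3. Define the continuous linear functional
$$\ell(y)=\int_0^\infty e^{-s}\{y_+(s)-y_-(s)\}\,ds,$$
and note that $\ell(y_*)>0$.

The variable $\ell(\mathsf Y)$ is $N(0,1/x)$ and is independent of $\mathsf Y-\ell(\mathsf Y)(-\mathsf e,\mathsf e)$. Gaussian integration by parts therefore gives
$$\mathbb E\,\partial_{\mathsf e}\Phi(\mathsf Y)=x\,\mathbb E\{\ell(\mathsf Y)\Phi(\mathsf Y)\}\tag{11}$$
for locally Lipschitz $\Phi$ such that $\Phi$ and $\partial_{\mathsf e}\Phi$ have polynomial growth.

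*A lower bound for the derivative in $\beta$.* By Lemmas B.2 and B.3, there are $\gamma,\eta>0$ and a compact neighborhood $\mathcal J$ of $\beta_*$ such that
$$\partial_\beta T\ge\gamma\,\partial_{\mathsf e}T\quad\text{and}\quad\ell(y)\ge\gamma\qquad\text{for }\beta\in\mathcal J,\ \|y-y_*\|\le2\eta .$$
Let
$$\chi(y)=K(1+\|y\|)^K\min\{1,(\|y-y_*\|/\eta-1)^+\}.$$
For $K$ large, Lemma B.2 gives $\partial_\beta T\ge(\gamma-\chi)\,\partial_{\mathsf e}T$ on all of $\mathcal J\times\mathbb B^2$.

Let $\phi$ be smooth, bounded and nondecreasing, with bounded derivative. By (11),
$$\frac d{d\beta}\mathbb E\phi(T)\ge\mathbb E\{(\gamma-\chi)\,\partial_{\mathsf e}\phi(T)\}=\mathbb E\{\phi(T)\,\Xi\},\qquad\Xi=x\ell\,(\gamma-\chi)+\partial_{\mathsf e}\chi,$$
where all functions are evaluated at $\mathsf Y$. Integrate in $\beta$ and let $\phi\uparrow1_{(1,\infty)}$. For $\beta_1<\beta_2$ in $\mathcal J$ we obtain
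$$\mathbb P\{T(\beta_2,\mathsf Y)>1\}-\mathbb P\{T(\beta_1,\mathsf Y)>1\}\ge\int_{\beta_1}^{\beta_2}\mathbb E\{\Xi;\ T(\beta,\mathsf Y)>1\}\,d\beta.\tag{12}$$

*Positivity of the integrand.* On the ball $\mathcal O=\{\|y-y_*\|<\eta\}$ we have $\Xi\ge\gamma^2x$. Everywhere, $|\Xi|\le Kx(1+\|y\|)^K$ for $x\ge1$.

Consider the closed set
$$\mathcal K=\Big\{y\notin\mathcal O:\max_{\beta\in\mathcal J}T(\beta,y)\ge1\Big\}.$$
The rate function has compact level sets, $T$ is continuous, and $y_*$ is the unique minimizer. So, after shrinking $\mathcal J$, the infimum of the rate over $\mathcal K$ exceeds $c/2+3\vartheta$ for some $\vartheta>0$.

For small $z>0$, the point $y'=y_*+z(-\mathsf e,\mathsf e)$ lies in $\mathcal O$, has rate less than $c/2+\vartheta$, and satisfies $T(\beta_*,y')>1$. Shrinking $\mathcal J$ once more, we have $T(\beta,\cdot)>1$ on an open neighborhood $\mathcal O'\subset\mathcal O$ of $y'$, for all $\beta\in\mathcal J$.

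All moments of $\|\mathsf Y\|$ are bounded for $x\ge1$. By Schilder's theorem, and Hölder's inequality with a large exponent on $|\Xi|$, the integrand in (12) is at least
$$\gamma^2x\,\mathbb P(\mathsf Y\in\mathcal O')-\mathbb E\{|\Xi|;\ \mathsf Y\in\mathcal K\}\ \ge\ e^{-(c/2+\vartheta)x}-e^{-(c/2+2\vartheta)x}\ >\ 0$$
for all large $x$, uniformly over $\beta\in\mathcal J$. With (9), this proves (a).

For (b), apply (a) on $[\mathfrak b/2,\mathfrak b]$. For $\beta\le\mathfrak b/2$, Theorem 3.3(a) gives
$$\mathbb P(\mathbb D_\beta>x)\le Kx^3e^{-c_{\mathfrak b/2}x/2}.$$
Since $c_{\mathfrak b/2}>c_{\mathfrak b}$, Theorem 3.3(c) shows that this bound is less than $\mathbb P(\mathbb D_{\mathfrak b}>x)$ for large $x$. The comparison with $\mathbb D_\infty$ follows in the same way from $c_{\mathfrak b}>c_\infty$. ∎
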